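# Tight Prophet Inequalities for Sparse Packing Programs

Claude

*Autonomous unpublished manuscript*

## Abstract

We study prophet inequalities for packing integer programs. Buyers with independent values arrive online, and each demands known amounts of at most $d$ resources. Offline rounding loses only a factor $O(d)$ on such programs. So do posted prices, provided that no demand exceeds half of a capacity. Without this restriction, the best known online guarantee is exponentially small in $d$.

We show that the exponential loss is unavoidable and determine it up to an absolute constant: the optimal competitive ratio is $\Theta(2^{-d})$. We also find the optimal exponent when every capacity is $B>1$ times the largest demand. The ratio is then $\Theta(d^{-1/(\lceil B\rceil-1)})$, up to a logarithmic factor if $B$ is an integer. Finally, for $m$ resources and arbitrary sparsity, the optimal ratio is $\Theta(m^{-1/\lceil B\rceil})$ for every fixed $B\ge 1$.

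## 1 Introduction

In a prophet inequality, buyers arrive one at a time with values drawn independently from known distributions. Each buyer must be accepted or rejected on arrival, and the accepted set must be feasible. The benchmark is the expected value of the best feasible set in hindsight. If only one buyer can be accepted, exactly half of this benchmark can be guaranteed [16, 20].

Often a buyer needs several resources at once, in different amounts. Examples are bandwidth along a path, or memory and processing time for a job. Such constraints form a *packing program*. The program is *$d$-sparse* if every buyer uses at most $d$ resources, and it has *width* $B$ if demands are at most $1$ and capacities equal $B$.

Offline, sparse programs can be rounded at a loss of $O(d)$, regardless of the demands and the number of resources [3, 5]. Online, the same loss is achievable for $0/1$ demands [6]. Dütting, Feldman, Kesselheim and Lucier [9] achieve it with balanced prices when the width is at least $2$. For unrestricted demands, the scheme of Feldman, Svensson and Zenklusen [10] gives a ratio of only $\Omega(2^{-d}/d)$. The strongest impossibility result we are aware of is $O(\log d/d)$, due to Fotakis, Platanos and Tolias [11]. These results leave open whether sparse packing admits a prophet inequality with polynomial loss.

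### 1.1 A Single Knapsack via a Coin Flip

Consider one resource of capacity $1$. The first buyer has a tiny demand and value $1$. The second demands the entire resource and has value $1/\varepsilon$ with probability $\varepsilon$, and $0$ otherwise. An online algorithm earns at most $1$, while the prophet earns $2-\varepsilon$.

Subsampling does not protect large buyers, because a resource may have arbitrarily many tiny buyers and any one of them blocks it. The usual remedy is a coin flip that dedicates the resource either to large or to small demands. A buyer with $d$ resources then needs $d$ coins to land correctly, which has probability $2^{-d}$.

One might hope to do much better by correlating the coins, or by deciding adaptively. We show that neither helps by more than a constant factor.

### 1.2 Our Results

Our main result (Section 3) is that the optimal ratio for $d$-sparse programs of width $1$ lies between $2^{-d}/200$ and $2\cdot 2^{-d}$. The same bounds hold for online contention resolution, which is therefore exponentially weaker than offline contention resolution on these programs.

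For width $B>1$ the loss becomes polynomial, and we determine its exponent (Section 4). In particular, the linear loss of [9] at width $2$ is optimal up to a logarithmic factor, although offline rounding loses only $O(\sqrt d)$ at this width [3]. Section 5 gives tight bounds in terms of the total number $m$ of resources.

| Setting | Width | Guarantee | Impossibility |
|---|---|---|---|
| $d$-sparse | $B=1$ | $2^{-d}/200$ | $2\cdot 2^{-d}$ |
| $d$-sparse | $B>1$ non-integer | $\Omega(d^{-1/\lfloor B\rfloor})$ | $O(d^{-1/\lfloor B\rfloor})$ |
| $d$-sparse | $B\ge2$ integer | $\Omega(d^{-1/(B-1)})$ | $O((\log d/d)^{1/(B-1)})$ |
| $m$ resources | $B\ge1$ | $\Omega(m^{-1/\lceil B\rceil})$ | $O(m^{-1/\lceil B\rceil})$ |

*Table 1: Bounds on the optimal competitive ratio. Hidden constants depend only on $B$.*

All guarantees use take-it-or-leave-it prices and hold for every arrival order. All impossibility results hold for arbitrary online algorithms that know the order, against the integral offline optimum. We do not close the logarithmic gap in the third row.

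### 1.3 Our Techniques

The hard instance for width $1$ has many levels of buyers, with later levels rarer and more valuable. Every buyer is large on half of her resources and tiny on the other half. On each resource, tiny buyers arrive first and are abundant, while large buyers arrive later and are rare. The prophet serves almost everybody. An online algorithm, however, effectively has to color each resource "clean" or "dirty", and it serves a buyer only if all $d$ colors suit her. We arrange the levels along a binary tree so that no coloring does noticeably better than a random one.

The matching mechanism flips one coin per resource. It avoids the additional factor $d$ by occasionally admitting small demands to resources reserved for large ones. This exactly compensates them for their risk of overflow on shared resources.

### 1.4 Paper Organization

Section 2 introduces the model and two basic lemmas. Section 3 treats width $1$, Section 4 larger widths, and Section 5 programs with few resources. Section 6 lists open problems. The impossibility proof for integer widths is in Appendix A.

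### 1.5 Related Work

Our mechanisms follow the ex-ante pricing approach of Chawla et al. [4] and the greedy online contention resolution framework of [10]. For one knapsack, Jiang, Ma and Zhang [13] found the best guarantee against the ex-ante relaxation. The mechanisms in Sections 4 and 5 are routine online versions of sampling with alterations [3, 5]. The contribution of those sections is the matching impossibility results.

Closest to our layered instances is the construction of [11] for $0/1$ demands, which builds on the big-decisions-first principle of Rubinstein and Singla [19]. We borrow their levels of increasingly rare and valuable buyers, and Appendix A extends the instance of [11] directly. As reported in [11], the earlier impossibility bound for $0/1$ demands and integer capacity $B$ is $O((\log d/d)^{1/(B+1)})$.

For $d=2$, our coloring statement corresponds to the existence of acyclic digraphs whose directed cuts contain only about a quarter of the edges [1]. The martingale argument we use for it also appears in work on prediction [8].

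Instances with many mutually incompatible groups go back to [2, 15]. Encoding conflicts through nearly full and tiny entries appears in hardness reductions for packing [7]. For packing in random order without priors, see [14] and [17]. The latter obtains tight bounds in terms of the number of resources in that model.

## 2 Preliminaries

There are $n$ buyers and $m$ resources, each of capacity $B\ge1$. Buyer $i$ has a known demand $a_{ir}\in[0,1]$ for resource $r$. We write $S_i=\{r:a_{ir}>0\}$ and $d_i=|S_i|$. The instance is $d$-sparse if $d_i\le d$ for all $i$. A set $A$ of buyers is feasible if $\sum_{i\in A}a_{ir}\le B$ for all $r$.

The values $v_i\ge0$ are independent and have finite means. Let $\mathrm{OPT}$ be the maximum value of a feasible set. An algorithm is *$\alpha$-competitive* if $\mathbf E[\mathrm{ALG}]\ge\alpha\,\mathbf E[\mathrm{OPT}]$. In impossibility proofs we assume, without loss of generality, that buyers of value $0$ are rejected.

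### Mechanisms and their analysis

Let $x_i$ be the probability that $i$ belongs to the offline optimum, with ties broken by a fixed rule. Then

$$\sum_i x_i a_{ir}\le B\qquad\text{for every } r. \tag{1}$$

Call $i$ *active* if $v_i$ lies in the top $x_i$-quantile of its distribution, using an independent coin at an atom. The threshold of this quantile is the price for buyer $i$. Among all events of probability $x_i$, the top quantile captures the most value. Hence

$$\sum_i\mathbf E[v_i\mathbf 1_{i\text{ active}}]\ge\mathbf E[\mathrm{OPT}]. \tag{2}$$

Independently of the values, each of our mechanisms draws a set of *eligible* buyers and a downward-closed family $\mathcal F$ of feasible sets. A *candidate* is a buyer who is both eligible and active. An arriving candidate is accepted whenever the accepted set stays in $\mathcal F$.

Buyer $i$ is *safe* if she is eligible and $A\cup\{i\}\in\mathcal F$ for every $A\in\mathcal F$ that consists of other candidates.

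**Lemma 1.** *If every buyer is safe with probability at least $\alpha$, then the mechanism is $\alpha$-competitive. This holds even if the order depends on all values and coins.*

*Proof.* A buyer who is safe and active is accepted in every order. Whether $i$ is safe is independent of her own value and tie-breaking coin. The claim follows from (2). ∎

**Lemma 2.** *Let $Z$ be a finite sum of independent $[0,1]$-valued random variables with $\mathbf E[Z]\le\mu$. For every integer $j\ge1$ and every $\eta>0$,*
$$\Pr[Z>j-1+\eta]\le(j\mu/\eta)^j.$$

*Proof.* Scan the summands in a fixed order, and close a batch as soon as its sum exceeds $\eta/j$. A closed batch has sum at most $1+\eta/j$. If fewer than $j$ batches are closed, then $Z\le(j-1)(1+\eta/j)+\eta/j=j-1+\eta$.

Given everything up to the start of a batch, the remaining summands have their original distribution. By Markov's inequality, the batch is closed with conditional probability at most $j\mu/\eta$. ∎

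We also use Harris' inequality [12]: for decreasing events in independent Bernoulli variables, the probability of their intersection is at least the product of their probabilities.

## 3 Sparse Packing with Width One

Throughout this section, $B=1$.

### The Mechanism

A demand is *large* if $a_{ir}>1/32$. A positive demand that is not large is *small*, and it has *class* $j\ge5$ if $2^{-j-1}<a_{ir}\le2^{-j}$. Define

$$h_{ir}=\begin{cases}1&\text{if }a_{ir}\text{ is large},\\ 2^{-j}&\text{if }a_{ir}\text{ has class }j,\\ 0&\text{if }a_{ir}=0.\end{cases}$$

Since $h_{ir}\le32a_{ir}$, inequality (1) gives

$$\sum_i x_ih_{ir}\le32. \tag{3}$$

Let $X_{rj}$ be the sum of $x_i$ over all buyers whose demand for $r$ has class $j$. Define the quota $\kappa_{rj}=j+\lceil X_{rj}/4\rceil$, and set $\gamma=1/100$.

**Mechanism 1.**

1. Independently declare each resource *reserved* or *shared*, each with probability $1/2$. We call this the *mode* of the resource.
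2. For $r\in S_i$, let $\varphi_{ir}=h_{ir}$ if $r$ is reserved. If $r$ is shared, let $\varphi_{ir}=1$ for a small demand and $\varphi_{ir}=0$ for a large one.
3. Given the modes, make each buyer $i$ eligible independently with probability
$$\pi_i=\gamma\,2^{-(d-d_i)}\prod_{r\in S_i}\varphi_{ir}.$$
4. Let $\mathcal F$ consist of the sets that have at most one buyer on each reserved resource and, on each shared resource $r$, no large demand and at most $\kappa_{rj}$ demands of each class $j$.

### Feasibility Considerations

A reserved resource carries at most one demand. For a shared resource, (1) gives $\sum_jX_{rj}2^{-j}\le2$. Its load is therefore at most

$$\sum_{j\ge5}\kappa_{rj}2^{-j}\le\sum_{j\ge5}(j+1)2^{-j}+\frac14\sum_jX_{rj}2^{-j}\le\frac7{16}+\frac12<1.$$

### Properties of Our Mechanism

**Theorem 1.** *Mechanism 1 is $2^{-d}/200$-competitive on $d$-sparse instances of width $1$.*

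Fix a buyer $i$, and let $Q$ be the set of reserved resources in $S_i$. Given the modes, the expected number of other candidates who use a resource of $Q$ is

$$Y=\sum_{i'\ne i:\ S_{i'}\cap Q\ne\emptyset}x_{i'}\pi_{i'}.$$

We prove the theorem through two lemmas. The first bounds $Y$ independently of $d$.

**Lemma 3.** *Conditioned on any choice of modes for the resources in $S_i$, we have $\mathbf E[Y]\le1/2$.*

*Proof.* Let $q=|Q|$. We may assume $q\ge1$. Consider a buyer $i'$ with $s=|S_{i'}\cap Q|\ge1$. She has at most $s+d-q$ resources in $S_i$, so

$$|S_{i'}\setminus S_i|+(d-d_{i'})\ge q-s.$$

The modes outside $S_i$ are still independent, and every $r\in S_{i'}\setminus S_i$ has $\mathbf E[\varphi_{i'r}]\le(1+1/32)/2\le2/3$. Therefore

$$\mathbf E[\pi_{i'}]\le\gamma\left(\tfrac23\right)^{q-s}\prod_{r\in S_{i'}\cap Q}h_{i'r}\le\gamma\left(\tfrac23\right)^{q-s}\frac1s\sum_{r\in Q}h_{i'r}.$$

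The second step bounds a product of numbers in $[0,1]$ by their average.

We have $q/s\le q-s+1$, and $(z+1)(2/3)^z\le4/3$ for all integers $z\ge0$. It follows that $\mathbf E[\pi_{i'}]\le\frac{4\gamma}{3q}\sum_{r\in Q}h_{i'r}$. Multiplying by $x_{i'}$, summing, and applying (3) gives $\mathbf E[Y]\le128\gamma/3<1/2$. ∎

**Lemma 4.** *Buyer $i$ is safe with probability at least $\gamma\,2^{-d}/2$.*

*Proof.* Condition on all modes. The other buyers are then candidates independently, with probabilities $x_{i'}\pi_{i'}\le\gamma x_{i'}$. We claim that

$$\Pr[i\text{ safe}\mid\text{modes}]\ \ge\ \gamma\,2^{-(d-d_i)}\,(1-Y)\prod_{r\in Q}h_{ir}\prod_{r\in S_i\setminus Q}(1-h_{ir}). \tag{4}$$

If $i$ has a large demand on a shared resource, the right-hand side is $0$. Otherwise $\pi_i=\gamma2^{-(d-d_i)}\prod_{r\in Q}h_{ir}$. In this case, $i$ is safe if she is eligible and the following decreasing events occur.

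- No other candidate uses a resource of $Q$. This has probability at least $1-Y$.
- For each $r\in S_i\setminus Q$, with $j$ the class of $a_{ir}$, fewer than $\kappa=\kappa_{rj}$ other candidates have class $j$ on $r$. Their number has mean $\mu\le\gamma X_{rj}\le4\gamma\kappa$. So the event for $r$ fails with probability at most
$$\mu^\kappa/\kappa!\le(4\mathrm e\gamma)^\kappa\le2^{-j}=h_{ir}.$$

Harris' inequality now gives (4).

Next, average (4) over the modes outside $S_i$. Only $Y$ depends on them, so by Lemma 3 the factor $1-Y$ can be replaced by $1/2$. Finally, average over the modes in $S_i$. Each resource contributes $\frac12h_{ir}+\frac12(1-h_{ir})=\frac12$, which proves the lemma. ∎

Theorem 1 follows from Lemmas 1 and 4.

### Upper Bound on the Competitive Ratio

**Theorem 2.** *For every even $d\ge2$ and every $\varepsilon\in(0,1)$, there is a $d$-sparse instance of width $1$ with a fixed arrival order such that $\mathbf E[\mathrm{OPT}]\ge1-\varepsilon$, while every online algorithm has $\mathbf E[\mathrm{ALG}]\le2^{-d}+2\varepsilon$.*

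For odd $d\ge3$, applying the theorem to $d-1$ gives the bound $2\cdot2^{-d}$ of Table 1.

**The tree.** Let $u=d/2$, $D=\lceil(u/\varepsilon)^2\rceil$ and $N=2^D$. Take a complete binary tree with leaves $1,\dots,N$ from left to right. Name each internal node by the last leaf of its left subtree. The internal nodes are then $t=1,\dots,N-1$. Leaves $\theta$ in the left subtree of $t$ satisfy $\theta\le t$, and those in its right subtree satisfy $\theta>t$.

Give node $t$ the weight $w_t=2^{-\mathrm{depth}(t)}/D$, where the root has depth $0$. These weights sum to $1$.

**The resources.** Each leaf $\theta$ has its own pool $P_\theta$ of resources. Start with $|P_N|=1$. For $t=N-1,\dots,1$, choose first $n_t$ and then $|P_t|$ such that

$$n_t\ge\varepsilon^{-2}\Big(\sum_{\theta>t}|P_\theta|\Big)^u,\qquad |P_t|\ge\frac{du}{\varepsilon}\sum_{t'\ge t}n_{t'}. \tag{5}$$

Let $\lambda_t$ be the distribution that picks a uniform leaf in the left subtree of $t$ and then a uniform resource from its pool. Define $\rho_t$ in the same way for the right subtree.

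**The buyers.** Each internal node $t$ has a *level* of buyers. The level contains one buyer for every tuple $(r_1,\dots,r_u;s_1,\dots,s_u)$ with all $r_j$ in the support of $\lambda_t$ and all $s_j$ in the support of $\rho_t$. Repetitions are allowed.

This buyer has demand $1$ for each resource in $\{r_1,\dots,r_u\}$ and a *tiny* demand $1/n$ for each resource in $\{s_1,\dots,s_u\}$. Here $n$ is the total number of buyers. Independently of all others, she is *present* with probability

$$n_t\prod_{j=1}^u\lambda_t(r_j)\rho_t(s_j).$$

This is at most $1$, because $\lambda_t(r_1)\le1/n_t$ by (5). Her value is $w_t/n_t$ if she is present and $0$ otherwise. Thus level $t$ has expected total value $w_t$. The levels arrive in the order $1,\dots,N-1$.

We split the proof of Theorem 2 into three lemmas.

**Lemma 5.** $\mathbf E[\mathrm{OPT}]\ge1-\varepsilon$.

*Proof.* Unit demands on a resource $r\in P_\theta$ come only from levels $t\ge\theta$. By (5), the expected number of present buyers with a unit demand on $r$ is at most $\sum_{t\ge\theta}un_t/|P_\theta|\le\varepsilon/d$.

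Select a present buyer if no other present buyer has a unit demand on any of her resources. By independence and a union bound, a present buyer is selected with probability at least $1-\varepsilon$. Each resource then carries either a single unit demand or only tiny demands, so the selected set is feasible. ∎

Fix an online algorithm. Call a resource *dirty* if the algorithm eventually accepts a tiny demand on it, and *clean* otherwise. Let $f(\theta)$ be the fraction of clean resources in $P_\theta$. Let $f_t^-$ and $f_t^+$ be the averages of $f$ over the leaves of the left and right subtrees of $t$.

**Lemma 6.** $\mathbf E[\mathrm{ALG}]\le\varepsilon+\mathbf E\big[\sum_tw_t(f_t^-)^u(1-f_t^+)^u\big]$.

*Proof.* Fix $t$, and condition on the algorithm's coins and on all earlier levels. Tiny demands on $P_\theta$ come only from levels before $\theta$. The status of every resource in the support of $\lambda_t$ is therefore already final.

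For a tuple $s=(s_1,\dots,s_u)$, let $Z_s$ count the present level-$t$ buyers who have tiny tuple $s$ and whose unit resources are all clean. This is a sum of independent Bernoulli variables with mean

$$\mu_s=n_t(f_t^-)^u\prod_j\rho_t(s_j).$$

An accepted buyer must have clean unit resources, and her tiny resources end up dirty. So, for every outcome, the number of accepted level-$t$ buyers is at most

$$\sum_{s:\text{ all }s_j\text{ dirty}}Z_s\ \le\ n_t(f_t^-)^u(1-f_t^+)^u+\sum_s|Z_s-\mu_s|.$$

The last sum ranges over all tuples, so it does not depend on which resources become dirty later.

We have $\mathbf E|Z_s-\mu_s|\le\sqrt{\mu_s}$ and $\sum_s\mu_s\le n_t$. By (5) there are at most $\varepsilon^2n_t$ tuples. The Cauchy–Schwarz inequality therefore bounds the expectation of the last sum by $\varepsilon n_t$. Multiply by $w_t/n_t$ and sum over $t$. ∎

**Lemma 7.** *Every function $f:\{1,\dots,N\}\to[0,1]$ satisfies $\sum_tw_t(f_t^-)^u(1-f_t^+)^u\le2^{-d}+\varepsilon$.*

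*Proof.* Walk from the root to a uniformly random leaf. The average of $f$ over the current subtree is a martingale, and its increment at node $t$ is $\pm(f_t^--f_t^+)/2$. The increments are orthogonal, and the final value has variance at most $1/4$. Hence

$$\sum_t2^{-\mathrm{depth}(t)}(f_t^--f_t^+)^2\le1.$$

By Cauchy–Schwarz, $\sum_tw_t|f_t^--f_t^+|\le D^{-1/2}\le\varepsilon/u$. Moreover,

$$(f_t^-)^u(1-f_t^+)^u\le\big(f_t^-(1-f_t^-)\big)^u+u|f_t^--f_t^+|\le4^{-u}+u|f_t^--f_t^+|.$$

Averaging with the weights $w_t$ proves the claim. ∎

Lemma 7 holds for every $f$, so it applies to the random function in Lemma 6. Together with Lemma 5, this proves Theorem 2.

By the argument of Lemma 1, an online contention resolution scheme yields a prophet inequality with the same ratio. Theorem 2 therefore limits such schemes as well. Conversely, Mechanism 1 is such a scheme, since its analysis uses only (1).

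## 4 Sparse Packing with Larger Width

In this section and the next, write

$$K=\lceil B\rceil,\qquad k=K-1,\qquad\delta=B-k\in(0,1].$$

Here we assume $B>1$, so $k\ge1$.

### The Mechanism

**Mechanism 2.** Make each buyer eligible independently with probability $\gamma=\frac{\delta}{kB}(2d)^{-1/k}$. Let $\mathcal F$ be the family of all feasible sets.

### Properties of Our Mechanism

**Theorem 3.** *Mechanism 2 is $\frac{\delta}{2kB}(2d)^{-1/k}$-competitive on $d$-sparse instances of width $B>1$.*

*Proof.* Fix $i$, and let $Z_r$ be the total demand of the other candidates for resource $r$. By (1), $\mathbf E[Z_r]\le\gamma B$. An eligible buyer $i$ is safe unless $Z_r>B-1=k-1+\delta$ for some $r\in S_i$. By Lemma 2 and a union bound, this has probability at most $d(k\gamma B/\delta)^k=1/2$. Apply Lemma 1. ∎

Thus width $1+\delta$ already gives the ratio $\Omega(\delta/d)$, in contrast to Theorem 2.

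### Upper Bound on the Competitive Ratio

**Theorem 4.** *Fix $B>1$. No online algorithm guarantees more than the following on $d$-sparse instances of width $B$:*

*(a) $O(d^{-1/k})$ if $B$ is not an integer, even for i.i.d. Bernoulli values and any arrival order;*

*(b) $O((\log d/d)^{1/k})$ if $B$ is an integer.*

Part (b) is proved in Appendix A. For part (a), take $\ell\ge\max\{K,2\}$ and buyers $(g,p)$ with *group* $g\in\{1,\dots,\ell^\ell\}$ and *position* $p\in\{1,\dots,\ell\}$. Each value is independently $1$ with probability $1/\ell$ and $0$ otherwise. The first lemma is the standard argument of [2, 15].

**Lemma 8.** *Suppose that every group is feasible and every feasible set meets at most $c$ groups. Then no online algorithm has a ratio above $4c/\ell$.*

*Proof.* With probability at least $1-1/\mathrm e$, some group has all values equal to $1$. So $\mathbf E[\mathrm{OPT}]\ge\ell/2$.

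When the algorithm first accepts a member of a group, the members of this group who have not yet arrived have expected total value at most $1$. Each group that it enters thus yields at most $2$ in expectation, and $\mathbf E[\mathrm{ALG}]\le2c$. ∎

**Lemma 9.** *If $B$ is not an integer, the assumptions of Lemma 8 can be met with $c=K^2$, sparsity at most $2\ell^{k}$, and at most $\ell^K$ resources.*

*Proof.* Create a resource $(T,p^*)$ for every set $T$ of $K$ positions and every $p^*\in T$. Buyer $(g,p)$ demands

$$\begin{cases}B/K+(K-1)g\eta&\text{if }p=p^*,\\ B/K-g\eta&\text{if }p\in T\setminus\{p^*\},\\ 0&\text{otherwise.}\end{cases}$$

Since $B/K<1$, we can choose $\eta>0$ so small that all nonzero demands lie in $(B/(K+1),1]$. There are $K\binom\ell K\le\ell^K$ resources, and each buyer uses $K\binom{\ell-1}{K-1}\le2\ell^k$ of them. A whole group puts load exactly $B$ on every resource.

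Now take $K$ buyers $(g_p,p)$, one for each position $p$ in some set $T$. Let $p^*$ maximize $g_p$. Their load on $(T,p^*)$ is

$$B+\eta\sum_{p\in T}(g_{p^*}-g_p),$$

which exceeds $B$ unless all their groups coincide.

Since $K\ge2$, a feasible set that occupies at least $K$ positions therefore lies in a single group. Any other feasible set occupies fewer than $K$ positions. It has at most $K$ buyers per position, because nonzero demands exceed $B/(K+1)$. ∎

Choosing $\ell=\lfloor(d/2)^{1/k}\rfloor$ for large $d$ proves Theorem 4(a).

## 5 Packing with Few Resources

We now allow any $B\ge1$ and arbitrary sparsity, and measure the ratio in terms of $m$.

### The Mechanism

Let $\beta=(4m)^{-1/K}$, $\gamma=\delta\beta/(2KB)$ and $\Lambda=\beta^{-k}/4$. A buyer is *wide* if at least $\Lambda$ of her demands exceed $\delta/2$, and *narrow* otherwise.

**Mechanism 3.** Choose one of the following options uniformly at random.

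1. Only narrow buyers are eligible, each independently with probability $\gamma$. The family $\mathcal F$ contains all feasible sets.
2. Only wide buyers are eligible, each independently with probability $\gamma/2$. The family $\mathcal F$ contains the sets of size at most one.

### Properties of Our Mechanism

**Theorem 5.** *For every fixed $B\ge1$, the optimal competitive ratio with $m$ resources is $\Theta(m^{-1/\lceil B\rceil})$.*

The two directions are given by the next two lemmas.

**Lemma 10.** *Mechanism 3 is $\gamma/8$-competitive.*

*Proof.* Consider a narrow buyer under the first option, and define $Z_r$ as in Theorem 3.

- A demand of at most $\delta/2$ can be blocked only if $Z_r>K-1+\delta/2$. By Lemma 2, this has probability at most $(2K\gamma B/\delta)^K=\beta^K$.
- Any other demand is blocked with probability at most $\beta^k$. This follows from Lemma 2 if $k\ge1$ and is trivial if $k=0$.

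The total blocking probability is at most $m\beta^K+\Lambda\beta^k=1/2$. So she is safe with probability at least $\gamma/2$.

For the second option, summing (1) over all resources gives

$$\sum_{i\text{ wide}}x_i\le\frac{2mB}{\Lambda\delta}=\frac{2B}{\delta\beta}\le\frac1\gamma.$$

The expected number of candidates is therefore at most $1/2$, and a wide buyer is safe with probability at least $\gamma/4$. Lemma 1 completes the proof. ∎

**Lemma 11.** *For every $B\ge1$, the assumptions of Lemma 8 can be met with $c=K^2+1$ and at most $\ell^K$ resources.*

*Proof.* By Lemma 9 we may assume $B=K$. Let $\eta_g=(2K\ell)^{-g}$. Create one resource for each set $T$ of $K$ positions. Buyer $(g,p)$ demands $1-\eta_g$ if $p\in T$ and $\eta_g/\ell$ otherwise. A whole group has load at most $K-K\eta_g+\eta_g\le K$.

A feasible set has at most $K$ buyers per position, since $1-\eta_g>K/(K+1)$. Let $(g,p)$ be a member with the smallest group index. Suppose that members of other groups occupy all positions of some $K$-set $T$ with $p\notin T$. Then the load on $T$ is at least

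$$K-K\eta_{g+1}+\eta_g/\ell>K,$$

a contradiction. Hence members of other groups occupy at most $K-1$ positions besides $p$, and there are at most $K^2$ such members. ∎

Theorem 5 follows from Lemmas 8, 10 and 11 with $\ell=\lfloor m^{1/K}\rfloor$.

## 6 Conclusion and Open Problems

Sparsity alone does not give a prophet inequality with polynomial loss: the optimal ratio is $\Theta(2^{-d})$. Any fixed slack between the largest demand and the capacity makes the loss polynomial, with exponent $1/(\lceil B\rceil-1)$.

For integer $B\ge2$, our bounds differ by a factor $(\log d)^{1/(B-1)}$. It is also open how the ratio at width $1+\delta$ moves from $\Theta(1/d)$ to $\Theta(2^{-d})$ as $\delta$ tends to $0$.

Finally, the instance of Theorem 2 is very large. Some growth is necessary, because every downward-closed constraint on $n$ buyers admits the ratio $\Omega(1/\log^2n)$ [18]. A ratio of $O(2^{-d})$ thus requires $n$ to be doubly exponential in $d$. What is the exact trade-off between $n$ and $d$?

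## A Appendix: Sparse Packing with Integer Width

We prove Theorem 4(b). Here $B=k+1$ with $k\ge1$. Let $L=\lfloor d/2\rfloor$ and $\ell=\lfloor L^{1/k}\rfloor$, with $d$ large enough that $\ell\ge k$.

**The resources.** There are $L$ levels, and level $t$ has $N_t$ blocks. Each block has $\ell$ positions and one resource for every $k$-subset of its positions. Let $R_t$ be the set of all resources of level $t$.

For $t=L,\dots,1$, choose $N_t$ to be a positive multiple of $\prod_{s>t}|R_s|$ with $N_t\ge10d\ell\sum_{s>t}N_s$. Label the blocks of level $t$ by tuples in $R_{t+1}\times\dots\times R_L$, using every tuple equally often.

**The buyers.** Level $t$ has one buyer for every block, every position in it, and every tuple in $R_1\times\dots\times R_{t-1}$. We call the entries of this tuple her *back resources*. She has

- demand $1$ for each resource of her block whose subset contains her position;
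- demand $1$ for each of her back resources;
- a tiny demand $1/n$ for each resource in the label of her block.

The sparsity is at most $\ell^{k-1}+L-1\le d$.

She is present independently with probability $1/\prod_{s<t}|R_s|$. Her value is $1/(\ell N_t)$ if she is present and $0$ otherwise. Each position thus has one present buyer in expectation, and each level has expected total value $1$. The levels arrive in the order $1,\dots,L$.

**Lemma 12.** $\mathbf E[\mathrm{OPT}]\ge L/4$.

*Proof.* Select a present buyer if both of the following hold:

- she is the only present buyer at her position;
- none of her unit resources is a back resource of another present buyer.

The first condition holds with probability at least $1/\mathrm e$. A resource in $R_s$ is a back resource of $\sum_{t>s}\ell N_t/|R_s|\le1/(10d)$ present buyers in expectation. So a present buyer is selected with probability at least $1/\mathrm e-1/10\ge1/4$.

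A resource that is a back resource of some present buyer carries at most one selected unit demand. Any other resource carries at most $k$, one per position. Tiny demands add at most $1$, so every load is at most $k+1=B$. ∎

**Lemma 13.** *Every online algorithm satisfies*

$$\mathbf E[\mathrm{ALG}]\le B\left(2+\frac{L(k-1)}{\ell}+L\Big(\frac{2\ln L+2}{L}\Big)^{1/k}\right).$$

*Proof.* Let $y_t$ be the fraction of level-$t$ positions that are *occupied*, meaning that they have an accepted buyer. A position has at most $B$ accepted buyers, so $\mathrm{ALG}\le B\sum_ty_t$.

Call a resource *full* if all $k$ of its positions are occupied, and *dirty* if it carries an accepted tiny demand. Let $b_t$ be the fraction of $R_t$ that is full and dirty. Let $c_t$ be the fraction that is full and not dirty. Both are determined by the end of level $t$.

A full and dirty resource has load above $k$, so it cannot take another unit demand. Counting present buyers whose back resources avoid all such resources gives

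$$\mathbf E[y_t\mid\text{history before level }t]\le\prod_{s<t}(1-b_s)\le\exp\Big(-\sum_{s<t}b_s\Big).$$

If a block has an accepted buyer, all resources in its label are dirty. Since labels are used equally often, every outcome satisfies

$$y_t\le\prod_{s>t}(1-c_s)\le\exp\Big(-\sum_{s>t}c_s\Big).$$

Let $W$ be the random set of levels $t$ with $\sum_{s<t}b_s\le\ln L$ and $\sum_{s>t}c_s\le\ln L$. The two bounds give $\mathbf E[\sum_{t\notin W}y_t]\le2$. Considering the last and the first level of $W$ shows that

$$\sum_{t\in W}(b_t+c_t)\le2\ln L+2.$$

In a block with $z$ occupied positions, the fraction of full resources is

$$\binom zk\Big/\binom\ell k\ \ge\ \Big(\frac{(z-k+1)^+}{\ell}\Big)^k.$$

Averaging over the blocks and using convexity gives $y_t\le(k-1)/\ell+(b_t+c_t)^{1/k}$. By Hölder's inequality,

$$\sum_{t\in W}y_t\le\frac{L(k-1)}{\ell}+L^{1-1/k}(2\ln L+2)^{1/k}.$$

Adding the levels outside $W$ proves the lemma. ∎

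Since $L=\Theta(d)$ and $\ell=\Theta(d^{1/k})$, Lemmas 12 and 13 bound the ratio by $O((\log d/d)^{1/k})$. This proves Theorem 4(b).
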